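\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\la}{\lambda}
\newcommand{\Ain}{A^{\mathrm{in}}}
\newcommand{\Aout}{A^{\mathrm{out}}}
\DeclareMathOperator{\Bdd}{Bdd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

\title[Exact connectivities of Fatou components]{Exact connectivities of Fatou components for singular perturbations and hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canela, Jarque and Paraschiv gave a necessary condition, and a different sufficient condition, for an integer to be the connectivity of a Fatou component in a family of singular perturbations. We find the exact list of connectivities for every small parameter. We then solve the same problem for the class of all hyperbolic rational maps: the possible lists of finite connectivities greater than $2$ are precisely the finite unions of sets $\{2+c\,g_1^{i_1}\cdots g_r^{i_r} : i_1,\dots,i_r\ge0\}$. This description fails for general rational maps, which produce uncountably many lists in a single degree.
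\end{abstract}

\maketitle

\section{Introduction}

Adding a pole with a small coefficient to a rational map hardly alters the map away from the pole, but it can change the topology of the Fatou set completely. Maps obtained in this way, called \emph{singular perturbations}, are a rich source of multiply connected Fatou components. In this paper we ask which connectivities appear together in one dynamical plane. We answer the question first for a family of singular perturbations and then for hyperbolic rational maps in general.

Let $f$ be a rational map of degree at least $2$, with Julia set $\mathcal J(f)$. Every Fatou component of $f$ is eventually periodic \cite{Su}, and a periodic one is an attracting basin, a parabolic basin or a rotation domain (see \cite{Mi}). We write $P_f$ for the union of the forward orbits of the critical values. The map is \emph{hyperbolic} if all these orbits converge to attracting cycles. The \emph{connectivity} $\kappa(U)$ of a domain $U$ is the number of components of $\rs\setminus U$. For periodic Fatou components it is $1$, $2$ or $\infty$. We record the remaining values in the \emph{spectrum}
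\[
\Sigma(f)=\{\kappa(U)-2 : U \text{ is a Fatou component of } f,\ 3\le\kappa(U)<\infty\}.
\]
A map with non-empty spectrum, suggested by Shishikura, appears in \cite{Be}. Baker, Kotus and L\"u \cite{BKL} realised any single finite connectivity by surgery.

McMullen \cite{McM} showed that the Julia set of $z^n+\la/z^d$ can be a Cantor set of circles (see also \cite{DLU}). The spectrum is then empty. Canela \cite{Can1,Can2} replaced $z^n$ by a Blaschke product with a free critical point and obtained maps with infinite spectrum. Canela, Jarque and Paraschiv \cite{CJP} extended his work to the family
\[
f_\la(z)=S(z)+\frac{\la}{z^d},\qquad S(z)=\frac{z^n(z-a)}{Q(z)},
\]
where $n,d\ge2$, $a\ne0$, $Q$ is a polynomial with $\deg Q\le n$, and $S$ has degree $n+1$. Their standing assumptions are:
\begin{enumerate}[label=(\alph*)]
\item $Q(0)\neq0$;
\item $\infty$ is an attracting or superattracting fixed point of $S$;
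\item the Fatou set of $S$ is the union of the immediate basins of $0$ and $\infty$;
\item $1/n+1/d<1$.
\end{enumerate}
They found a constant $\mathcal C>0$ such that, for $0<|\la|<\mathcal C$, the map $f_\la$ has an annular Fatou component $A$ around the origin and a single free critical point $\nu$ (see Proposition~\ref{skeleton}). Suppose that $\nu$ lies in an iterated preimage $U_\nu$ of $A$ which surrounds $0$. Let $k\ge1$ be the first time at which the orbit of $\nu$ lies in $A$ or in the bounded component of its complement. Theorems A and B of \cite{CJP} state that
\begin{equation}\label{old}
\{(n+1)^id^jn^\ell:\ell\le j(k-1)\}\ \subset\ \Sigma(f_\la)\ \subset\ \{(n+1)^id^jn^\ell:\ell\le jk\},
\end{equation}
where $i,j,\ell\in\mathbb N=\{0,1,2,\dots\}$. The range $j(k-1)<\ell\le jk$ is left undecided.

To decide it we need a second integer. Each iterated preimage of $A$ which surrounds $0$ has two preimages which surround $0$, one outside $A$ and one inside $A$. Take $u$ successive outer preimages of $U_\nu$ and then one inner preimage. We define $m$ as the least $u\ge0$ for which the resulting component is surrounded by $f_\la^k(U_\nu)$. We will see that $m$ is finite. Our first result needs no assumption on the orbit of $\nu$.

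\begin{thmA}
Assume (a)--(d) and let $0<|\la|<\mathcal C$. All Fatou components of $f_\la$ are finitely connected, the connectivities $1$ and $2$ occur, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If the orbit of $\nu$ does not meet $A$, no other connectivity occurs.
\item If $\nu$ lies in an iterated preimage of $A$ which does not surround $0$, the only other connectivity is $3$.
\item If $\nu$ lies in an iterated preimage of $A$ which surrounds $0$, the other connectivities are exactly the numbers $(n+1)^id^jn^\ell+2$ with $i,j,\ell\in\mathbb N$ and
\begin{equation}\label{new}
\ell\le jk\qquad\text{and}\qquad m\bigl(\ell-j(k-1)\bigr)\le i .
\end{equation}
\end{enumerate}
\end{thmA}

The main point is (iii). Statements (i) and (ii) were proved in \cite{Can1} for perturbed Blaschke products with $(n,d)=(3,2)$ and escaping $\nu$. The next result shows that $m$ takes every value, so that $k$ alone does not determine the spectrum.

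\begin{thmB}
Assume (a)--(d). There is $k_0$ such that, for all $k\ge k_0$ and $m\ge0$, case (iii) of Theorem A holds with these values of $k$ and $m$ on a non-empty open subset of $\{0<|\la|<\mathcal C\}$. If $n+1$, $d$ and $n$ are multiplicatively independent, different pairs $(k,m)$ give different spectra.
\end{thmB}

In the independent case, for instance $(n,d)=(2,5)$, the first inclusion in \eqref{old} is therefore always strict, and the second one is an equality exactly when $m=0$.

We now leave the family. For integers $c\ge1$, $r\ge0$ and $g_1,\dots,g_r\ge2$, put
\[
c\langle g_1,\dots,g_r\rangle=\{c\,g_1^{i_1}\cdots g_r^{i_r}: i_1,\dots,i_r\in\mathbb N\}.
\]
We call a finite, possibly empty, union of such sets \emph{semilinear}.

\begin{thmC}
For a set $\Sigma$ of positive integers the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is the spectrum of a hyperbolic rational map.
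\item $\Sigma$ is the spectrum of a rational map $f$ for which $P_f$ meets only finitely many components of $\mathcal J(f)$.
\item $\Sigma$ is semilinear.
\end{enumerate}
\end{thmC}

In particular, every finite set of positive integers is a spectrum. It is natural to ask whether the assumption on $P_f$ in (ii) can be removed. It cannot.

\begin{thmD}
There is an integer $D_0$ such that the rational maps of degree $D_0$ have uncountably many different spectra which are not semilinear.
\end{thmD}

Hyperbolic maps with disconnected Julia set have been described by finite combinatorial models in \cite{PT2,CT,Luo}, building on Thurston's pullback of curves and on Shishikura's trees \cite{Sh2}. The finite graph in the proof of Theorem C is a simple instance of that idea, and our examples use the disc-annulus surgery of Pilgrim and Tan \cite{PT1}. What we add is the control of the connectivities of all Fatou components at once.

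Section~\ref{sec:prel} collects the tools. In Section~\ref{sec:family} we label the preimages of $A$ which surround the origin by dyadic rationals. Theorems A and B are proved in Section~\ref{sec:AB}, Theorem C in Section~\ref{sec:C} and Theorem D in Section~\ref{sec:D}.

\section{Preliminaries}\label{sec:prel}

We write $e(U)=\kappa(U)-2$. For a Jordan curve $\gamma\subset\mathbb C$, $\Int(\gamma)$ is the bounded component of its complement. For a bounded domain $U$, $\Bdd(U)$ is the simply connected domain obtained by adding to $U$ its bounded complementary components. A curve or domain contained in an annulus $Y$ is \emph{essential} in $Y$ if it contains a Jordan curve separating the two components of $\rs\setminus Y$.

\begin{theorem}[Riemann--Hurwitz formula, see \cite{St}]\label{RH}
Let $f:U\to V$ be a proper holomorphic map of degree $q$ between domains of $\rs$, with $s$ critical points counted with multiplicity. Then $U$ is finitely connected if and only if $V$ is, and in that case $e(U)=q\,e(V)+s$.
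\end{theorem}

Let $Z$ be a domain or a Jordan curve disjoint from $P_f$. We denote by $\Deg(Z)$ the set of degrees of the coverings $f^N:Z'\to Z$, where $N\ge0$ and $Z'$ is a component of $f^{-N}(Z)$.

\begin{lemma}\label{cover}
If $Z$ lies in a simply connected domain or a closed Jordan disc which misses $P_f$, then $\Deg(Z)=\{1\}$. If $Z$ is essential in an annulus $Y$ which misses $P_f$, then $\Deg(Z)=\Deg(Y)$.
\end{lemma}

\begin{proof}
A covering of a simply connected set is trivial. In the second case $\pi_1(Z)\to\pi_1(Y)$ is onto, so $Z$ has connected preimage in every connected covering of $Y$.
\end{proof}

\begin{lemma}\label{seeds}
The forward orbit of a Fatou component $U$ with $0<e(U)<\infty$ includes a component which contains a critical point. Suppose moreover that all Fatou components containing critical points have $e\le0$, apart from some components $V$ which miss $P_f$ and satisfy $0<e(V)<\infty$. Then $\Sigma(f)$ is the union of the sets $e(V)\Deg(V)$.
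\end{lemma}

\begin{proof}
Until the orbit of $U$ meets a critical point, each step divides $e$ by the degree. The orbit cannot reach a periodic component in this way, because these have $e\in\{-1,0,\infty\}$. Both claims now follow from Theorem~\ref{RH}.
\end{proof}

The remaining tools are only used in Sections~\ref{sec:C} and~\ref{sec:D}.

\begin{theorem}[{\cite{Sh1}, see \cite[Chapter 5]{BF}}]\label{straight}
Let $F:\rs\to\rs$ be quasiregular, and holomorphic outside a closed set which each orbit visits a uniformly bounded number of times. Then $F$ is quasiconformally conjugate to a rational map.
\end{theorem}

We call such an $F$ a \emph{model}. We use the conjugacy to speak of its Julia set, Fatou components, critical points and spectrum.

\begin{lemma}\label{persist}
If two models $F$ and $\tilde F$ agree near $\mathcal J(F)$, then $\mathcal J(F)\subset\mathcal J(\tilde F)$. If they also agree on the whole forward orbit of a Fatou component of $F$, then this is a Fatou component of $\tilde F$.
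\end{lemma}

\begin{proof}
The iterates of $\tilde F$ are not equicontinuous at the repelling periodic points of $F$, which are dense in $\mathcal J(F)$. A component as in the statement lies in the Fatou set of $\tilde F$ and has its boundary in $\mathcal J(\tilde F)$.
\end{proof}

\begin{lemma}[compare \cite{PT1}]\label{collar}
Let $C$ be a closed annulus with analytic boundary and let $E\subset\rs$ be a closed round disc. Let $F$ be holomorphic near $\partial C$, without critical points. Assume that $F$ maps the two boundary curves onto $\partial E$ with degrees $q_1$ and $q_2$, and maps nearby points outside $C$ to points outside $E$. Then $F|_{\partial C}$ extends to a quasiregular branched covering $C\to E$ of degree $q_1+q_2$ with $q_1+q_2$ critical points.
\end{lemma}

\begin{proof}
We may take $E=\overline{\mathbb D}$. Let $\psi(z)=\varepsilon(z^{q_1}+z^{-q_2})$ with $\varepsilon$ small. Then $\psi^{-1}(E)$ is a closed annulus with $q_1+q_2$ critical points and boundary degrees $q_1,q_2$. Lift $F|_{\partial C}$ to a diffeomorphism $\varphi$ between the boundaries of the two annuli, so that $\psi\circ\varphi=F$. It respects the boundary orientations, so it extends to a diffeomorphism of the annuli. Take $\psi\circ\varphi$.
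\end{proof}

We call $C$ a \emph{collar}. By Theorem~\ref{RH},
\begin{equation}\label{collarU}
\begin{minipage}{0.85\textwidth}
a Fatou component which contains one collar, has no critical points outside it, and is mapped onto a simply connected component, has $e\le0$.
\end{minipage}
\end{equation}

Finally we describe a local modification of a quasiregular map $F$, which is the surgical analogue of adding a pole. Suppose that $F$ is conformal near a closed Jordan disc $\Delta\subset\mathbb C$ and that $E=F(\Delta)$ is a round disc. Let $p$ be an interior point of $\Delta$, let $y\notin E$ and let $g\ge1$. Choose $\Delta'=\{|z-p|<\varepsilon\}$ with closure in the interior of $\Delta$, and a M\"obius map $\mu$ with $\mu(\mathbb D)=\rs\setminus E$ and $\mu(0)=y$. Redefine $F$ as $\mu\bigl(((z-p)/\varepsilon)^g\bigr)$ on $\Delta'$, and by Lemma~\ref{collar} on the collar $\Delta\setminus\Delta'$. We call this a \emph{graft at $p$ with value $y$, degree $g$ and target $E$}, and we call $\Delta'$ its \emph{inner disc}.

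\section{The perturbed family}\label{sec:family}

In this section and the next we assume (a)--(d) and $0<|\la|<\mathcal C$, and we write $f=f_\la$. A domain in $\mathbb C\setminus\{0\}$ \emph{surrounds $0$} if it contains a closed curve with non-zero winding number about $0$, or equivalently a Jordan curve around $0$. We start from the following description. Statement numbers in \cite{CJP} refer to the arXiv version.

\begin{prop}[{\cite[Propositions 3.1 and 3.5, Lemma 3.4]{CJP}}]\label{skeleton}
Let $B$ and $T$ be the Fatou components containing $\infty$ and $0$.
\begin{enumerate}[label=(\roman*)]
\item $B$ and $T$ are distinct and simply connected, and $f^{-1}(B)=B\cup T$. The only pole outside $B$ is $0$, of order $d$.
\item $f^{-1}(T)$ has two components $A$ and $D$. The first is doubly connected and contains $n+d$ zeros and the circle $|z|=c_0|\la|^{1/(n+d)}$, where $c_0>0$ does not depend on $\la$. The second is simply connected and contains the remaining zero $w$.
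\item Let $\Ain$ be the annulus between $T$ and $A$, and $\Aout$ the annulus between $A$ and $B$. Then $D\subset\Aout$, and $f$ maps $\Ain$ with degree $d$ onto the annulus between $T$ and $B$.
\item Exactly one critical point $\nu=\nu_\la$ lies outside $B\cup T\cup A$. It is simple, lies in $\Aout\setminus D$ and depends continuously on $\la$.
\end{enumerate}
\end{prop}

A Fatou component other than $B$ and $T$ which does not surround $0$ will be called \emph{lateral}. If $U$ is lateral, then $\Bdd(U)$ misses $B$, $T$ and every component which surrounds $0$. In particular it contains no pole, and the maximum principle gives
\begin{equation}\label{max}
f(\Bdd(U))\subset\Bdd(f(U)).
\end{equation}
Now let $\delta$ be a positively oriented Jordan curve around $0$ in a Fatou component other than $B$, $T$ and $A$. By the argument principle, the winding number of $f\circ\delta$ about $0$ is
\begin{equation}\label{wind}
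\begin{cases}
-d&\text{if }\delta\subset\Ain,\\
n&\text{if }\delta\subset\Aout\text{ and }w\notin\Int(\delta),\\
n+1&\text{if }\delta\subset\Aout\text{ and }w\in\Int(\delta).
\end{cases}
\end{equation}
Hence, if a subdomain of such a component surrounds $0$, then so does its image, and $f$ is not injective on it. In particular, all preimages of a lateral component are lateral.

\begin{lemma}\label{multiply}
Every multiply connected Fatou component is eventually mapped onto $A$.
\end{lemma}

\begin{proof}
Let $U$ be a component whose orbit avoids $A$. If the orbit reaches $B$, then $U$ is $B$, $T$, $D$ or an iterated preimage of $D$. These preimages contain at most one critical point, which is simple, so they are simply connected by Theorem~\ref{RH}.

Suppose that the orbit avoids $B$. If one of its members surrounds $0$, then so does a periodic member $V$. Take a domain $O\Subset V$ which surrounds $0$. All the sets $f^N(O)$ separate $T$ from $B$, so the iterates have no constant limit function on $V$. Thus $V$ is a rotation domain and $f$ is injective on it, contrary to \eqref{wind}. Therefore all members of the orbit are lateral. By \eqref{max} the iterates omit $B$ on $\Bdd(U)$. Montel's theorem gives $\Bdd(U)=U$.
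\end{proof}

The next lemma extends to our family the description of McMullen's example by a tent map \cite{McM}. Statement (i) is essentially \cite[Proposition 3.7]{CJP}.

\begin{lemma}\label{address}
The component $A$ and its iterated preimages which surround $0$ can be labelled as $X_x$, where $x$ runs over the dyadic rationals in $(0,1)$, so that $X_{1/2}=A$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item The preimages of $X_x$ which surround $0$ are $X_{x/2}\subset\Aout$, of degree $n$ or $n+1$, and $X_{1-x/2}\subset\Ain$, of degree $d$. Any other preimage has degree $1$.
\item If $x<y$, then $X_x$ separates $X_y$ from $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a Fatou component which surrounds $0$, and let $\gamma\subset X$ be a Jordan curve around $0$ which avoids the critical values. Since $\gamma$ separates $T$ from $B$, the set $f^{-1}(\gamma)$ separates $A$ from $T$ and $A$ from $B$. This set is a finite union of disjoint Jordan curves, so each separation is made by a single curve. We obtain one curve around $0$ in $\Ain$ and one in $\Aout$. By \eqref{wind} their degrees are $d$ and at least $n$. Each point of $X$ has $d$ preimages in $\Ain$ and $n+1$ in $\Aout$. So a preimage of $X$ containing neither curve has degree $1$, and it does not surround $0$.

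We use (i) to define the labels by induction on the denominator. Every iterated preimage of $A$ which surrounds $0$ receives a label, because its images up to $A$ surround $0$.

We prove (ii) by induction on the larger denominator. It is clear if $x\le1/2\le y$. Let $x<y<1/2$. By induction, a curve $\gamma\subset X_{2y}$ as above separates $X_{2x}$ from $T$. Hence a component of $f^{-1}(\gamma)$ separates $X_x$ from $A$. This curve goes around $0$ in $\Aout$, so it lies in $X_y$. Thus $X_y$ lies between $X_x$ and $A$. If $1/2<x<y$, the same argument with $\gamma\subset X_{2-2x}$ shows that $X_x$ lies between $A$ and $X_y$.
\end{proof}

The following lemma restates \cite[Theorem 3.9, Corollary 3.10 and Lemma 4.1]{CJP} in terms of the labels. We include a short proof.

\begin{lemma}\label{degrees}
Suppose that $\nu\in X_t$. Then $t<1/2$ and $e(X_t)=1$. The degree of $f$ on $X_x$ is $n+1$ if $x<t$, it is $n$ if $t<x<1/2$, and it is $d$ if $x>1/2$. On every lateral component the degree is $1$.
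\end{lemma}

\begin{proof}
We have $t<1/2$ because $\nu\in\Aout$. By Theorem~\ref{RH}, $X_{2t}$ is an annulus and $e(X_t)=1$. Let $K$ be the complementary component of $X_t$ containing neither $0$ nor $\infty$, and let $\beta\subset X_t$ be a Jordan curve which separates $K$ from the other two. The open set $f(\Int(\beta))$ is bounded, has its boundary in $X_{2t}$ and meets the Julia set. So it contains the bounded complementary component of $X_{2t}$. Every point of that component therefore has a preimage in $K$. Since $K$ misses all components which surround $0$, we get $w\in K$.

If $x<t$, a curve around $0$ in $X_x$ encloses $w$, so the degree is $n+1$ by \eqref{wind}. If $t<x<1/2$, then $X_{2x}$ has a preimage in $K$, so the degree on $X_x$ is $n$.

Let $U\ne D$ be lateral. If $f(U)$ surrounds $0$, the degree on $U$ is $1$ by the proof of Lemma~\ref{address}. Otherwise $f(U)$ is lateral, and the simply connected domain $\Bdd(f(U))$ contains no critical value, so the degree is again $1$.
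\end{proof}

\section{Proofs of theorems A and B}\label{sec:AB}

Suppose that $U_\nu=X_t$. By Lemma~\ref{address}, $k$ is the least integer with $2^kt\ge1/2$, and $f^k(U_\nu)=X_{2^kt}$. The component used to define $m$ has label $1-2^{-u-1}t$. Hence
\begin{equation}\label{km}
2^{-k-1}\le t<2^{-k},\qquad m=\min\{u\ge0: 2^kt<1-2^{-u-1}t\},
\end{equation}
and $m$ is finite.

A \emph{backward orbit} is a finite sequence $x_0=t,x_1,\dots,x_N$ with $x_{s+1}\in\{x_s/2,\,1-x_s/2\}$. The terms $x_s$ with $s\ge1$ have larger denominators than $t$, so they differ from $t$ and $1/2$. We call such a term \emph{low} if it lies in $(0,t)$, \emph{middle} if it lies in $(t,1/2)$, and \emph{high} if it lies in $(1/2,1)$.

\begin{prop}\label{count}
There is a backward orbit with $i$ low, $j$ high and $\ell$ middle terms if and only if \eqref{new} holds.
\end{prop}

\begin{proof}
Take such an orbit. Each low or middle term is half of its predecessor. So the middle terms come in maximal runs $y/2,\dots,y/2^q$, each of which follows a high term $y$. Since $y<1\le2^{k+1}t$, we have $q\le k$. This gives $\ell\le jk$, and it shows that at least $\ell-j(k-1)$ runs have length $k$.

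Let $y$ be a high term followed by a run of length $k$, and let $u\ge0$ be the number of consecutive low terms just before $y$. The term preceding these $u$ terms is at least $t$. Hence the predecessor of $y$ is at least $2^{-u}t$, and
\[
2^kt<y\le1-2^{-u-1}t .
\]
By \eqref{km}, $u\ge m$. Different high terms use different low terms, so $i\ge m(\ell-j(k-1))$.

Conversely, assume \eqref{new} and put $h=\max\{0,\ell-j(k-1)\}$. Then
\[
h\le j,\qquad mh\le i,\qquad 0\le\ell-hk\le(j-h)(k-1).
\]
A \emph{long block} consists of $m$ halvings, one step $x\mapsto1-x/2$, and $k$ halvings. It sends $x$ to
\[
G(x)=2^{-k}(1-2^{-m-1}x).
\]
The map $G$ is a decreasing contraction, and $G(t)>t$ by \eqref{km}. So its fixed point $x^*$ exceeds $t$, and $|G^s(t)-x^*|<x^*-t$ for $s\ge1$. Therefore
\[
t<G^s(t)<2^{-k}\le2t\qquad\text{for all }s\ge1 .
\]
Start at $t$ and apply $h$ long blocks. Each block begins in $[t,2t)$ and ends in $(t,2t)$, so it contributes $m$ low terms, one high term and $k$ middle terms. Next halve $i-mh$ times, which adds low terms only. Finally apply $j-h$ blocks, each made of one step $x\mapsto1-x/2$ and at most $k-1$ halvings, with $\ell-hk$ halvings in total. These halvings give middle terms, because $y/2^{k-1}>2^{-k}>t$ for $y>1/2$. The resulting orbit has the required numbers of terms.
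\end{proof}

\begin{proof}[Proof of Theorem A]
The components $B$ and $A$ have connectivities $1$ and $2$. By Lemma~\ref{multiply} and Theorem~\ref{RH}, all components are finitely connected, and in case (i) the multiply connected ones are annuli. In cases (ii) and (iii), the component $U_\nu$ containing $\nu$ misses $P_f$ and has $e(U_\nu)=1$. Lemma~\ref{seeds} gives $\Sigma(f)=\Deg(U_\nu)$.

In case (ii) we claim that $\Bdd(U_\nu)$ misses $P_f$. Otherwise $f^p(U_\nu)\subset\Bdd(U_\nu)$ for some $p\ge1$. Then $f^p(U_\nu)$ is lateral, and so are the earlier images of $U_\nu$. By \eqref{max}, $f^p$ maps $\Bdd(U_\nu)$ into itself. This contradicts Montel's theorem, because $\Bdd(U_\nu)$ meets the Julia set. By Lemma~\ref{cover}, $\Sigma(f)=\{1\}$.

In case (iii), write $U_\nu=X_t$. Once a chain of preimages of $X_t$ becomes lateral, it stays lateral and all further degrees are $1$. By Lemma~\ref{degrees}, $\Deg(X_t)$ thus consists of the numbers $(n+1)^id^jn^\ell$ for which some backward orbit has $i$ low, $j$ high and $\ell$ middle terms. Proposition~\ref{count} finishes the proof.
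\end{proof}

For Theorem B we let the parameter vary and write $X_x(\la)$.

\begin{lemma}\label{stable}
A compact subset $K$ of $X_x(\la_0)$ lies in $X_x(\la)$ for all $\la$ close to $\la_0$.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected and contains a Jordan curve around $0$. Convergence of the orbit of $z$ to $\infty$ is an open condition on $(\la,z)$. So, for $\la$ near $\la_0$, $K$ lies in a single Fatou component of $f_\la$. If $x=1/2$, enlarge $K$ to include a neighbourhood of the circle in Proposition~\ref{skeleton}(ii). This component is then $X_{1/2}(\la)$.

For other $x$ we use induction on the denominator. Let $X_y(\la_0)$ be the image of $X_x(\la_0)$. For $\la$ near $\la_0$ the set $f_\la(K)$ lies in a fixed compact subset of $X_y(\la_0)$, and hence in $X_y(\la)$. So $K$ lies in $X_{y/2}(\la)$ or in $X_{1-y/2}(\la)$. It stays on the same side of the circle, so its label does not change.
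\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite[Lemma 5.2]{CJP}, there is $k_0\ge2$ such that for each $N\ge k_0$ some parameter in the punctured disc satisfies $\nu_\la\in X_{2^{-N}}(\la)$. Let $k\ge k_0$ and $m\ge0$, and choose a dyadic $t$ with
\[
\frac1{2^k+2^{-m}}<t<\frac1{2^k+2^{-m-1}} .
\]
Then \eqref{km} holds. By Lemma~\ref{stable}, the set of parameters with $\nu_\la\in X_t(\la)$ is open. Suppose that it is empty.

Then, for every $\la$, the complementary component of $X_t(\la)$ which contains $\nu_\la$ also contains $0$ or $\infty$. This is clear if $X_t(\la)$ is an annulus. If it is not, $\nu_\la$ lies in a forward image $X_x(\la)$ of $X_t(\la)$, and the claim follows because $X_x(\la)$ surrounds $0$. Any Jordan curve around $0$ in $X_t(\la)$ distinguishes the two alternatives. So both are open conditions on $\la$, by Lemma~\ref{stable}. The first holds when $\nu_\la\in X_{2^{-k}}(\la)$ and the second when $\nu_\la\in X_{2^{-k-1}}(\la)$. This contradicts the connectedness of the punctured disc.

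In the independent case the spectrum determines the set of triples $(i,j,\ell)$ satisfying \eqref{new}. Among the triples with $j=1$ the largest value of $\ell$ is $k$, and the least $i$ for which $(i,1,k)$ occurs is $m$.
\end{proof}

\section{Proof of theorem C}\label{sec:C}

Clearly (i) implies (ii). We first show that (ii) implies (iii). Let $f$ be as in (ii). Let $\mathcal P$ be the family of Fatou components and Julia components which meet $P_f$, and let $\Omega$ be their union. By \cite{Su} the family $\mathcal P$ is finite. Moreover $f(\Omega)\subset\Omega$.

\begin{lemma}\label{finite}
Let $f$ be as in (ii), and let $\gamma$ be a Jordan curve in a non-periodic Fatou component which misses $P_f$. Then $\Deg(\gamma)$ is semilinear.
\end{lemma}

\begin{proof}
The components of the sets $f^{-N}(\gamma)$, $N\ge0$, are pairwise disjoint Jordan curves which miss $\Omega$. The two sides of such a curve divide $\mathcal P$ into two parts. We call this unordered partition the \emph{type} of the curve. The type is \emph{trivial} if one part is empty.

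We claim that the types and degrees of the preimages of a curve depend only on its type. A curve of trivial type bounds a closed disc which misses $\Omega$, so all its preimages have trivial type and degree $1$. Two distinct curves $\delta,\delta'$ of the same non-trivial type bound a closed annulus which misses $\Omega$. Each component of the preimage of this annulus is a closed annulus which misses $\Omega$. It is bounded by one preimage of $\delta$ and one of $\delta'$, and these have the same degree and the same type. This proves the claim.

Form a finite directed graph whose vertices are the types, with an edge from the type of each curve to the type of each of its preimages, labelled by the degree. Let the \emph{weight} of a path be the product of its labels. By the claim, $\Deg(\gamma)$ is the set of weights of paths starting at the type of $\gamma$.

Such a set is semilinear by Parikh's theorem \cite{Pa}. We recall the argument. Let $M$ be the number of vertices. Cut a path of length at least $M^2$ just before each first visit to a vertex. Some piece has more than $M$ entries, so it contains a closed subpath of length at most $M$. Deleting this subpath does not change the set of visited vertices. Conversely, a closed path based at a visited vertex can be inserted any number of times. So the set of weights is the union, over the paths $\pi$ from the initial vertex of length less than $M^2$, of the sets $c\langle g_1,\dots,g_r\rangle$. Here $c$ is the weight of $\pi$, and the $g_s$ are the weights greater than $1$ of the closed paths of length at most $M$ based at vertices of $\pi$.
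\end{proof}

\begin{prop}\label{necessary}
If $f$ is as in (ii), then $\Sigma(f)$ is semilinear.
\end{prop}

\begin{proof}
At most one Fatou component separates three given points pairwise. Indeed, suppose that $U$ does, and let another component $U'$ lie in the complementary component $K$ of $U$. Then $\rs\setminus K$ is connected, misses $U'$ and contains two of the points.

Let $\mathcal E$ be the family of Fatou components which belong to $\mathcal P$ or have at least three complementary components meeting $\Omega$. Choosing one point in each member of $\mathcal P$, we see that $\mathcal E$ is finite. Hence so is the family $\mathcal V$ of components $V\notin\mathcal E$ with $f(V)\in\mathcal E$ and $0<e(V)<\infty$.

Let $U\notin\mathcal E$ satisfy $0<e(U)<\infty$. By Lemma~\ref{seeds} its orbit enters $\mathcal E$. The component $V$ just before the first entry misses $P_f$. So $U$ covers $V$ without branching, and $V\in\mathcal V$. Thus $\Sigma(f)$ is the union of a finite set and the sets $e(V)\Deg(V)$ with $V\in\mathcal V$.

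Given $V\in\mathcal V$, add to it the complementary components which miss $\Omega$. The result is a simply connected domain or an annulus $Y$, and it misses $P_f$. In the first case $\Deg(V)=\{1\}$. In the second, $V$ contains a Jordan curve $\gamma$ which is essential in $Y$, and $\Deg(V)=\Deg(\gamma)$ by Lemma~\ref{cover}. Since $V$ is not periodic, Lemma~\ref{finite} applies.
\end{proof}

\begin{prop}\label{sufficient}
Every semilinear set is the spectrum of a hyperbolic rational map.
\end{prop}

\begin{proof}
We start from the polynomial $h(z)=1-z^M$, whose critical points are $\infty$ and the point $0$ of the cycle $0\leftrightarrow1$. All its Fatou components are simply connected. Let $H_0,H_1,H_\infty$ be those containing $0,1,\infty$, and let $H$ be their union. Besides $H_1$, the component $H_0$ has $M-1$ preimages. Each is mapped conformally and contains one $M$-th root of unity.

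Write the given set as a finite union of sets $c\langle g_1,\dots,g_r\rangle$. Taking $M$ large, we reserve for each of these sets its own $r+2$ preimages $W_*,W_0,\dots,W_r$, with roots of unity $p_*,p_0,\dots,p_r$. The construction below is carried out for every set in the union, and we omit the corresponding index. The role of $W_*$ is to provide an annulus, $W_0$ will contain a component with $e=c$, and $W_s$ will produce the powers of $g_s$.

\smallskip
\emph{The model.} We modify $h$ as follows, and we call the current map $F$ at each stage. The first graft in each reserved component has as target a small disc around $0$ in $H_0$.
\begin{enumerate}
\item Graft at $p_*$ with value $\infty$ and degree $1$. Let $C_*$ be the collar and $\Delta_*'$ the inner disc.
\item Graft at $p_0$ with degree $c+1$ and with value an interior point $y$ of $C_*$. In the inner disc $\Delta'_0$ choose a point $x_0$ with $F(x_0)=p_*$. Choose a closed round disc $E_0\subset\Delta_0'$ centred at $x_0$ with $F(E_0)\subset\Delta_*'$ and $F^2(E_0)\subset H_\infty$.
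\item For $s=1,\dots,r$, graft at $p_s$ with value $x_{s-1}$ and degree $1$. The inner disc now covers $E_{s-1}$ conformally. Graft at $p_s$ again, with value $p_s$, degree $g_s$ and target $E_{s-1}$, and call the new collar $C_s$. Then $x_s:=p_s$ is a superattracting fixed point. In the new inner disc choose a closed round disc $E_s$ centred at $x_s$ which is mapped into its own interior.
\end{enumerate}
Let $Z$ be the union of $H$ and all the sets $F(E_0),E_0,\dots,E_r$. It is forward invariant, it misses the collars and it contains their images. So $F$ is a model, by Theorem~\ref{straight}. Its critical points are $0$, $\infty$, the points $p_0,\dots,p_r$ and those in the collars. All of them converge to superattracting cycles, so $F$ is hyperbolic. The set $P_F$ is contained in the union of $Z$ and the points $y$. Consequently
\begin{equation}\label{post}
P_F\cap W_s\subset E_s\quad\text{and}\quad P_F\cap F^{-1}(W_s)\subset E_s\qquad(0\le s\le r),
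\end{equation}
and the second intersection is empty for $s=0$.

\smallskip
\emph{The components with critical points.} By Lemma~\ref{persist}, each Fatou component of $F$ lies in one of $h$, and $H_0,H_1,H_\infty$ are Fatou components of $F$. Within one reserved component, the collars and the critical point $p_s$ are mapped into pairwise different components of $h$. These are $H_0$ and $W_*$ in the case of $W_0$, and $H_0$, $W_{s-1}$ and $W_s$ in the case of $W_s$, $s\ge1$. So the collars and the points $p_s$ all lie in different Fatou components of $F$.

The component containing $p_*$ is mapped onto $H_\infty$, so it does not contain $C_*$. Hence it contains no critical point and no critical value. It follows that this component and the one containing $E_0$ are simply connected. For $s\ge1$, the component containing $E_s$ is a superattracting immediate basin whose only critical point is the fixed point. It is simply connected by \cite[Theorem 9.3]{Mi}.

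By \eqref{collarU}, every component containing a collar has $e\le0$. The one containing $C_*$ separates $p_*$ from $\mathcal J(h)$, so it is an annulus. The component $U$ containing $p_0$ is mapped onto this annulus with one critical point, of multiplicity $c$. Thus $e(U)=c$. Moreover $U$ misses $E_0$, and hence $P_F$. By Lemma~\ref{seeds}, it remains to prove that $\Deg(U)=\langle g_1,\dots,g_r\rangle$.

\smallskip
\emph{The degrees.} By \eqref{post}, the annuli $Y_s=W_s\setminus E_s$ miss $P_F$. Let $\gamma_s\subset Y_s$ be a circle slightly larger than $\partial E_s$.

The point $y\in C_*$ has $p_0$ as its only preimage in $\Delta_0'$. So the preimage of $C_*$ in $\Delta'_0$ is connected and lies in $U$. It contains the boundary of the disc component of $F^{-1}(\Delta'_*)$ which contains $E_0$. Hence $U$ is essential in $Y_0$, and $\Deg(U)=\Deg(\gamma_0)$ by Lemma~\ref{cover}.

The components of $F^{-1}(E_s)$ with critical points are the collar $C_{s+1}$, if $s<r$, and a disc around $E_s$, if $s\ge1$. The others are discs mapped homeomorphically. So $F^{-1}(\gamma_s)$ consists of:
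\begin{itemize}
\item two curves essential in $Y_{s+1}$, of degrees $1$ and $g_{s+1}$, if $s<r$;
\item one curve essential in $Y_s$, of degree $g_s$, if $s\ge1$;
\item curves of degree $1$ which, by \eqref{post}, bound closed discs missing $P_F$.
\end{itemize}
By the proof of Lemma~\ref{cover}, all curves essential in $Y_s$ have the same degrees of preimages under each iterate. Curves of the third kind contribute only the factor $1$. So every element of $\Deg(\gamma_0)$ is a product of the $g_s$. Conversely, we can pass from $Y_{s-1}$ to $Y_s$ with degree $1$ and then remain in $Y_s$ for any number of steps. So every such product occurs.
\end{proof}

\begin{proof}[Proof of Theorem C]
Proposition~\ref{necessary} shows that (ii) implies (iii), and Proposition~\ref{sufficient} shows that (iii) implies (i).
\end{proof}

\section{Proof of theorem D}\label{sec:D}

We use maps with three nested branches, like the Cantor circle maps of \cite{QYY}, and one free critical point. Two of the branches preserve the order of curves around the origin. This allows us to read a rotation number from the spectrum.

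Let $b(z)=z^4(2z+1)/(z+2)$. This Blaschke product has exactly one critical point $\nu$ in $\mathbb D\setminus\{0\}$, and $\nu\in(-1/2,0)$ by Rolle's theorem. Since $|b(z)|\le|z|^4$ on $\mathbb D$, the critical value $v=b(\nu)$ lies in $(0,1/16)$. Put
\[
E=\{|z|\le v/2\},\qquad E'=\{|z|\ge2\}\cup\{\infty\},\qquad B=\rs\setminus\overline{\mathbb D}.
\]
The component $\Delta$ of $b^{-1}(E)$ containing $0$ is a closed disc mapped with degree $4$. Its interior contains $\{|z|\le4v\}$, because $(4v)^4<v/2$. Fix a power $g_1$ of $3$ and a power $g_2$ of $5$. For $\rho\in[v,2v]$ define
\[
F(z)=\begin{cases}
(z/\rho)^{g_1}&\text{if }|z/\rho|^{g_1}<2,\\
(3v/z)^{g_2}&\text{if }v/2<|3v/z|^{g_2}<2,\\
b(z)&\text{if }z\notin\Delta .
\end{cases}
\]
We take $g_1$ and $g_2$ so large that $2^{-g_1}<v/2$, the first region lies in $\{|z|<9v/4\}$ for all $\rho$, and the second lies in $\{5v/2<|z|<4v\}$. Using Lemma~\ref{collar}, we fill the outer gap with a collar $C$ mapped onto $E$, and the inner gap with a collar $C'$ mapped onto $E'$.

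The set $E\cup E'$ is forward invariant and misses the collars, so $F$ is a model. Its degree is $5+g_1+g_2$. The three formulas send positive numbers to positive numbers, and therefore
\begin{equation}\label{postD}
P_F\subset E\cup B\cup(0,\infty).
\end{equation}

Call a Jordan curve $\gamma\subset\mathbb D\setminus E$ \emph{admissible} if it goes around $0$, is symmetric about $\mathbb R$ and misses $P_F$. By symmetry it has exactly one positive point $x(\gamma)$. This point lies in $I=[v/2,1)$ and differs from $v$. Define
\[
\phi_0=(b|_{[0,1]})^{-1},\qquad\phi_1(x)=\rho\,x^{1/g_1}.
\]
Both maps are increasing, with $\phi_0(I)\subset(4v,1)$ and $\phi_1(I)\subset(\rho/2,\rho)\subset(v/2,2v)$. A \emph{move} replaces $x\in I$ by $\phi_1(x)$, or by $\phi_0(x)$ provided that $x<v$.

\begin{lemma}\label{moves}
Let $\gamma$ be admissible. The elements of $\Deg(\gamma)$ which are not divisible by $5$ are the numbers $4^ig_1^j$ such that some sequence of moves starting at $x(\gamma)$ uses $\phi_0$ exactly $i$ times and $\phi_1$ exactly $j$ times.
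\end{lemma}

\begin{proof}
Let $x=x(\gamma)$. In the first region $\gamma$ has one preimage. It is admissible, has degree $g_1$, and its positive point is $\phi_1(x)$. In the second region there is one preimage, of degree $g_2$. The other preimages form $b^{-1}(\gamma)$.

If $x>v$, then $\gamma$ encloses both critical values of $b$ in $\mathbb D$, and $b^{-1}(\gamma)$ is one curve of degree $5$. If $x<v$, then $b^{-1}(\gamma)$ consists of two curves. One is admissible, has degree $4$, and its positive point is $\phi_0(x)$. The other has degree $1$ and bounds a symmetric closed disc around $-1/2$ in $\mathbb D\setminus\Delta$. This disc meets $\mathbb R$ in an interval which avoids $0$, so it misses $P_F$ by \eqref{postD}. All iterated preimages of its boundary thus have degree $1$. The lemma follows by induction.
\end{proof}

The next lemma uses the rotation number of a discontinuous increasing circle map (compare \cite{RT}).

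\begin{lemma}\label{rotation}
There is a continuous function $\theta$ on $[v,2v]$, with $\theta(v)=1/2$ and $\theta(2v)=1$, such that for every admissible $\gamma$
\begin{equation}\label{theta}
\liminf\frac{j}{i+j}=\theta(\rho)\qquad\text{as }4^ig_1^j\to\infty\text{ in }\Deg(\gamma).
\end{equation}
If $\theta(\rho)$ is irrational, then $\Deg(\gamma)$ is not semilinear.
\end{lemma}

\begin{proof}
Let $L$ be the length of $I$, and write real numbers as $x+jL$ with $x\in I$ and $j\in\mathbb Z$. We lift the moves to $\mathbb R$ so that $\phi_0$ keeps $j$ and $\phi_1$ increases $j$ by one. Define
\[
G(x+jL)=\begin{cases}\phi_0(x)+jL&\text{if }x<v,\\ \phi_1(x)+(j+1)L&\text{if }x\ge v.\end{cases}
\]
The map $G$ is strictly increasing, because $\phi_1(I)$ lies to the left of $\phi_0(I)$. Also, $G(y)$ is the smallest point which can be reached from $y$ in one move. By induction, $G^N(y)$ is the smallest point which can be reached in $N$ moves.

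Extend $G^{-1}$ to $\mathbb R$ by making it constant on each gap in the image of $G$. The extension $\Psi$ is continuous and non-decreasing, commutes with translation by $L$, and depends continuously on $\rho$. By Poincar\'e's estimate for monotone circle maps, there is a number $\theta(\rho)$ with
\[
|\Psi^N(y)-y+NL\,\theta(\rho)|\le L\qquad\text{for all }y\in\mathbb R,\ N\ge1.
\]
In particular $\theta$ is a uniform limit of continuous functions of $\rho$. Taking $y=G^N(x)$ gives $|G^N(x)-x-NL\,\theta(\rho)|\le L$. So the least number of uses of $\phi_1$ in $N$ moves is $N\theta(\rho)+O(1)$, and \eqref{theta} follows from Lemma~\ref{moves}.

If $\rho=v$, then $\phi_1(I)\subset(v/2,v)$, so $G$ alternates between the two moves and $\theta=1/2$. If $\rho=2v$, then $\phi_1(I)\subset(v,2v)$, so $G$ uses only $\phi_1$ after the first step and $\theta=1$.

If $\Deg(\gamma)$ is semilinear, so is the set of its elements not divisible by $5$. The generators of that set have the form $4^ig_1^j$. The lower limit in \eqref{theta} is then the least value of $j/(i+j)$ over finitely many generators, which is rational.
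\end{proof}

\begin{proof}[Proof of Theorem D]
Given an irrational number $\vartheta\in(1/2,1)$, choose $\rho$ with $\theta(\rho)=\vartheta$. The disc $B$ is a Fatou component of $F$, by Lemma~\ref{persist}. The immediate basin $T$ of $0$ contains $E$ and is enclosed by $C'$. So its only critical point is $0$, and it is simply connected. Let $A$ and $A'$ be the components containing $C$ and $C'$. They are mapped onto $T$ and $B$, and the four components are distinct.

Take a circle centred at $0$ in $C'$ which misses the countable set $P_F$. Its successive preimages under $(z/\rho)^{g_1}$ are admissible. They lie in distinct non-periodic Fatou components, since $A'$ is not periodic. Only finitely many Fatou components meet $P_F$. So one of these preimages, $\gamma$, lies in a component $X$ such that $F(X)$ misses $P_F$. Then $X$ contains no critical point and misses $P_F$ too.

By Lemma~\ref{rotation}, $\Deg(\gamma)$ is not semilinear. By Lemma~\ref{finite}, $P_F$ must meet the Julia set, and so $\nu\in\mathcal J(F)$. Hence the Fatou components with critical points are $B,T,A,A'$, and they have $e\le0$ by \eqref{collarU}. The components $X$ and $F(X)$ cover $A'$ without branching and separate $0$ from $\infty$, so they are annuli.

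Now graft, with value $\infty$ and degree $1$, in a small disc contained in $X\setminus\gamma$. Call the result $\tilde F$ and the inner disc $\Delta'$. The new collar is mapped into $F(X)$, whose orbit never returns to $X$. So $\tilde F$ is a model, of degree $D_0=6+g_1+g_2$, and $P_{\tilde F}$ misses $X$. By Lemma~\ref{persist}, $\nu\in\mathcal J(\tilde F)$, and $B,T,A,A'$ and $F(X)$ are Fatou components of $\tilde F$.

The connected set $X\setminus\Delta'$ lies in a Fatou component $U\subset X$ of $\tilde F$. This component is mapped onto the annulus $F(X)$ with two critical points, so $e(U)=2$. It contains $\gamma$, which is essential in $X$. By Lemmas~\ref{cover} and~\ref{seeds},
\[
\Sigma(\tilde F)=2\Deg(\gamma),
\]
where the degrees are computed for $\tilde F$. They are the same as for $F$. Indeed, let $\delta$ be $\gamma$ or one of its iterated preimages under $F$. Then $\delta$ misses $F(X)$, so $\tilde F^{-1}(\delta)$ consists of $F^{-1}(\delta)$ and one curve of degree $1$ in $\Delta'$. The disc $\Delta'$ misses $P_{\tilde F}$, so this curve contributes no new degrees.

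Since $\Deg(\gamma)$ is not semilinear, neither is $\Sigma(\tilde F)$. By \eqref{theta}, $\Sigma(\tilde F)$ determines $\vartheta$. As $D_0$ does not depend on $\vartheta$, the theorem follows.
\end{proof}

\end{document}
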